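\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\va}{\bm{a}}
\newcommand{\Car}{\textup{Car}}
\newcommand{\PS}{\textup{PS}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A cyclic dissection for computing \\ the volume of the caracol polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $n-1$ rotated copies of the flow polytope of the caracol graph
tile a product of two simplices. This gives a short proof, directly from the
definitions, of the theorem of Benedetti et al.\ that the polytope has
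normalized volume $C_{n-2}\cdot n^{n-2}$, and of its extension to the net flow
$(a,b,\ldots,b)$. The proof uses neither the Lidskii formula nor any
enumeration.

Rotation also gives short proofs of two formulas of Jang and Kim, and a
contraction rule for volumes that contains Yip's formula for the $k$-caracol
graphs.
\end{abstract}

\maketitle

\section{Introduction}

Volumes of flow polytopes often factor into familiar combinatorial numbers.
The standard tool for computing them is the Lidskii formula of Baldoni and
Vergne~\cite{BV,MM}, which expresses the volume as a weighted sum of Kostant
partition functions. The formula applies to all graphs, but it produces a sum,
and any factorization has to be recovered afterwards.

Write $\F_G(\va)$ for the polytope of nonnegative flows on a directed graph $G$
with net flow $\va$, write $\vol$ for normalized volume, and let
$C_k=\frac1{k+1}\binom{2k}{k}$. Here are three known evaluations.

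\begin{enumerate}
\item[(i)] For the complete graph, Zeilberger~\cite{Z} deduced
$\vol\F_{K_{n+1}}(1,0,\ldots,0)=C_1C_2\cdots C_{n-2}$ from the Morris identity.
Shyntas~\cite{Shyntas} recently gave a combinatorial proof.

\item[(ii)] The Pitman--Stanley graph $\PS_{n+1}$ is a path $1\to\cdots\to n$
with an edge from each of its vertices to a sink $n+1$. Pitman and
Stanley~\cite{PS} showed that $\vol\F_{\PS_{n+1}}(1,\ldots,1)=n^{n-2}$.

\item[(iii)] The \emph{caracol graph} $\Car_{n+1}$, for $n\geq2$, is a path
$2\to\cdots\to n$ together with the edges $(1,j)$ and $(j,n+1)$ for
$2\leq j\leq n$; see Figure~\ref{fig:caracol}. Benedetti, Gonz\'alez D'Le\'on,
Hanusa, Harris, Khare, Morales, and Yip~\cite[Theorems 5.10 and 6.15]{B+}
proved that
\begin{align}
\vol\F_{\Car_{n+1}}(1,1,\ldots,1)&=C_{n-2}\cdot n^{n-2},\label{eq:main}\\
\vol\F_{\Car_{n+1}}(a,b,\ldots,b)&=C_{n-2}\cdot a^{n-2}\big(a+(n-1)b\big)^{n-2}.
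\label{eq:abb}
\end{align}
\end{enumerate}

The proofs of Equation~\eqref{eq:main} known to us all begin with the Lidskii
formula. In~\cite{B+} its terms are encoded by unified diagrams. These are
sorted into levels, put in bijection with multi-labeled Dyck paths, counted by
Pollak's circular parking argument, and added up with the binomial theorem.
Yip~\cite{Yip} extended that method to the $k$-caracol graphs. Jang and
Kim~\cite{JK} evaluated a polynomial whose leading coefficient gives
Equation~\eqref{eq:main}, by way of constant terms, doubly labeled Dyck paths,
a cyclic lemma, and the Vandermonde summation.

Each of these proofs contains a cyclic argument near its end. In this article
we apply the cyclic argument to the polytope itself, which makes the other
steps unnecessary. A flow on $\Car_{n+1}$ is determined by how it leaves the
source and how it enters the sink, that is, by a point in a product of two
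simplices. Almost every point of the product comes from a flow after exactly
one of $n-1$ cyclic shifts. Therefore
\[
\vol\F_{\Car_{n+1}}(1,\ldots,1)
=\underbrace{\frac1{n-1}}_{\text{one tile}}\cdot
\underbrace{\binom{2n-4}{n-2}\cdot1^{n-2}\cdot n^{n-2}}_{\text{product of two simplices}} .
\]

The underlying principle is the cycle lemma of Dvoretzky and Motzkin~\cite{DM},
in Spitzer's form for real sequences~\cite{Spitzer}, and it has been applied to
polytopes before. Bidkhori and Sullivant~\cite{BS} tile a hypersimplex by
cyclic shifts of the Catalan matroid polytope, and our
Lemma~\ref{lem:tiling} is the analogue of their theorem for a product of
simplices. For the net flow $(1,0,\ldots,0)$ our tiling is essentially known:
it coarsens the Dyck path triangulation of Ceballos, Padrol, and
Sarmiento~\cite{CPS}, and von Bell~\cite{vB} subdivides products of two
simplices into flow polytopes. Pitman and Stanley~\cite[Section~2]{PS} relate
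the formula in~(ii) to the ballot theorem of Tak\'acs~\cite{Takacs}. What we
add is the observation that a constant net flow along the path preserves the
cyclic symmetry and only dilates one of the two simplices. We have not found
this observation in the literature.

Section~\ref{sec:background} fixes conventions, and Section~\ref{sec:main}
contains the entire proof of Equations~\eqref{eq:main} and~\eqref{eq:abb}. The
remaining sections are further applications. Section~\ref{sec:abc} treats the
net flow $(a,b,c,\ldots,c)$, Section~\ref{sec:graphs} treats other graphs, and
Section~\ref{sec:poly} computes the Ehrhart-like polynomial of the caracol
graph.

\section{Background}\label{sec:background}

\subsection{Flow polytopes}
Let $G$ be a connected multigraph with vertices $1,\ldots,n+1$ and $m$ edges,
each directed toward its larger endpoint. Given $\va\in\ZZ_{\geq0}^n$, put
$a_{n+1}=-(a_1+\cdots+a_n)$. The \emph{conservation equations} for a vector in
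$\RR^m$ require outflow minus inflow to equal $a_j$ at every vertex $j$. Their
nonnegative solutions form the \emph{flow polytope} $\F_G(\va)$.

The real solutions form an affine space of dimension $d=m-n$. On this space,
$\vol$ is $d!$ times the Lebesgue measure for which the lattice of integer
solutions has covolume one. An affine bijection that matches the integer
points of two such spaces preserves $\vol$. In particular, a permutation of
coordinates does.

\subsection{Products of simplices}
Let $\Delta_N(s)=\{x\in\RR_{\geq0}^N\mid x_1+\cdots+x_N=s\}$. In the lattice
coordinates $x_1,\ldots,x_{N-1}$ this simplex has measure $s^{N-1}/(N-1)!$,
where $0^0=1$. Hence
\begin{equation}\label{eq:product}
\vol\big(\Delta_N(s)\times\Delta_N(t)\big)=\binom{2N-2}{N-1}s^{N-1}t^{N-1}.
\end{equation}

\section{The volume of the caracol polytope}\label{sec:main}

Set $N=n-1$. We call the path $2\to\cdots\to n$ the \emph{spine} of
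$\Car_{n+1}$, and we rename its vertices $v_1,\ldots,v_N$. Let $x_i$, $y_i$,
and $z_i$ be the flows on the edges $(1,v_i)$, $(v_i,n+1)$, and
$(v_i,v_{i+1})$, respectively.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95,
  vx/.style={circle,draw,inner sep=1pt,minimum size=18pt,font=\small},
  lb/.style={fill=white,inner sep=1.5pt,font=\small}]
\node[vx] (s) at (5,1.9) {$1$};
\node[vx] (t) at (5,-1.9) {$6$};
\foreach \i in {1,2,3,4}{
  \node[vx] (v\i) at (2*\i,0) {$v_{\i}$};
  \draw[->] (s) -- node[lb] {$x_{\i}$} (v\i);
  \draw[->] (v\i) -- node[lb] {$y_{\i}$} (t);}
\draw[->] (v1) -- node[lb] {$z_1$} (v2);
\draw[->] (v2) -- node[lb] {$z_2$} (v3);
\draw[->] (v3) -- node[lb] {$z_3$} (v4);
\end{tikzpicture}
\caption{The graph $\Car_6$, with its spine drawn horizontally.}
\label{fig:caracol}
\end{figure}

\subsection{Forgetting the spine}
For a net flow vector $\va=(a,b_1,\ldots,b_N)$, define
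\[
S=a+b_1+\cdots+b_N,\qquad Q=\Delta_N(a)\times\Delta_N(S),\qquad
h_j(x,y)=\sum_{i=1}^j(x_i+b_i-y_i).
\]
Note that $h_0=h_N=0$ on $Q$.

\begin{lemma}\label{lem:forget}
The map $(x,y,z)\mapsto(x,y)$ is a bijection from $\F_{\Car_{n+1}}(\va)$ to
\[
P=\{p\in Q\mid h_j(p)\geq0\text{ for }1\leq j\leq N-1\},
\]
and it preserves volume and integer points.
\end{lemma}

\begin{proof}
Put $z_0=z_N=0$. Conservation at the source and the sink says that
$\sum x_i=a$ and $\sum y_i=S$. Conservation at $v_j$ says that
$z_j-z_{j-1}=x_j+b_j-y_j$, and these $N$ equations together say that
$z_j=h_j(x,y)$ for all $j$. So $z$ is an affine function of $(x,y)$ with
integer coefficients, and $z\geq0$ is the condition that defines $P$.
\end{proof}

\subsection{Rotating the spine}
Let $\rho$ be the volume-preserving map of $Q$ given by
\[
\rho(x,y)=\big((x_2,\ldots,x_N,x_1),\,(y_2,\ldots,y_N,y_1)\big).
\]
Think of $h_0,h_1,\ldots,h_N$ as the heights of a closed walk. When all the
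$b_i$ are equal, $\rho$ moves the starting point of the walk one step forward,
and $P$ consists of the walks that start at a lowest point.

\begin{lemma}\label{lem:tiling}
If $b_1=\cdots=b_N$, then the polytopes $\rho^{-k}(P)$ for $0\leq k<N$ cover
$Q$, and any two of them meet in a set of volume zero.
\end{lemma}

\begin{proof}
Since $h_0=h_N=0$, we may read the index of $h$ modulo $N$. Since the $b_i$ are
equal, $h_j(\rho^kp)=h_{k+j}(p)-h_k(p)$ for $p\in Q$. Thus
\[
\rho^kp\in P\quad\Longleftrightarrow\quad
h_k(p)=\min\{h_0(p),\ldots,h_{N-1}(p)\}.
\]
The minimum is attained at some $k$, so the polytopes cover $Q$. If it is
attained at $k$ and $l$ with $0\leq k<l<N$, then $h_l-h_k$ vanishes at $p$.
This affine function is not constant on the space
$\{\sum x_i=a,\ \sum y_i=S\}$, because transferring $\varepsilon$ from $y_N$ to
$y_l$ lowers it by $\varepsilon$. Its zero set therefore has volume zero.
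\end{proof}

\begin{theorem}\label{thm:main}
For $n\geq2$ and nonnegative integers $a$ and $b$,
\[
\vol\F_{\Car_{n+1}}(a,b,\ldots,b)=C_{n-2}\cdot a^{n-2}\big(a+(n-1)b\big)^{n-2}.
\]
In particular, $\vol\F_{\Car_{n+1}}(1,1,\ldots,1)=C_{n-2}\cdot n^{n-2}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:forget} and~\ref{lem:tiling} and
Equation~\eqref{eq:product}, the volume is
\[
\vol P=\frac1N\vol Q=\frac1N\binom{2N-2}{N-1}a^{N-1}(a+Nb)^{N-1},
\]
and $\frac1N\binom{2N-2}{N-1}=C_{N-1}=C_{n-2}$.
\end{proof}

\begin{example}
Take $n=3$ and $a=b=1$. Then $Q$ is the rectangle $0\leq x_1\leq1$,
$0\leq y_1\leq3$, the polytope $P$ is the trapezoid $y_1\leq x_1+1$, and $\rho$
is the half-turn of the rectangle; see Figure~\ref{fig:tiling}. The trapezoid
has area $3/2$, so its normalized volume is $3=C_1\cdot3^1$.
\end{example}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.7]
\fill[gray!25] (0,0)--(1,0)--(2,1)--(0,1)--cycle;
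\draw (0,0) rectangle (3,1);
\draw[thick] (1,0)--(2,1);
\node at (0.7,0.5) {$P$};
\node at (2.3,0.5) {$\rho^{-1}(P)$};
\foreach \i in {0,1,2,3}{\node[below] at (\i,0) {\tiny$\i$};}
\node[left] at (0,0.5) {$x_1$};
\node[below] at (1.5,0) {$y_1$};
\end{tikzpicture}
\caption{Two copies of $\F_{\Car_4}(1,1,1)$ tile $\Delta_2(1)\times\Delta_2(3)$.}
\label{fig:tiling}
\end{figure}

\section{The net flow \texorpdfstring{$(a,b,c,\ldots,c)$}{(a,b,c,...,c)}}
\label{sec:abc}

When $b_1$ differs from the other $b_i$, we hold $v_1$ fixed and rotate the
remaining spine vertices. The cycle lemma is then replaced by the following
form of the ballot theorem of Tak\'acs~\cite{Takacs}. For $d\in\RR^r$, let
\[
\ell(d)=\max\Big\{0,\ \min_{1\leq j\leq r}(d_j+\cdots+d_r)\Big\}.
\]

\begin{lemma}\label{lem:ballot}
If $w=d_1+\cdots+d_r\geq0$, then the values of $\ell$ on the $r$ cyclic shifts
of $d$ add up to $w$.
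\end{lemma}

\begin{proof}
Extend $d$ periodically, and put $g_j=d_1+\cdots+d_j$ and
$M_j=\max\{g_0,\ldots,g_j\}$. Because $g_{j+r}=g_j+w\geq g_j$, we have
$M_{k+r-1}=\max\{g_k,\ldots,g_{k+r-1}\}$ for every $k\geq0$. Hence
\[
\ell(d_{k+1},\ldots,d_{k+r})=\max\{0,\ g_{k+r}-M_{k+r-1}\}=M_{k+r}-M_{k+r-1}.
\]
The sum over $0\leq k<r$ telescopes to $M_{2r-1}-M_{r-1}=w$.
\end{proof}

The next formula is \cite[Conjecture 6.16]{B+}. Jang and Kim~\cite{JK} proved
it with the Lidskii formula and labeled Dyck prefixes.

\begin{theorem}\label{thm:abc}
For $n\geq3$ and nonnegative integers $a$, $b$, and $c$,
\[
\vol\F_{\Car_{n+1}}(a,b,c,\ldots,c)
=C_{n-2}\cdot a^{n-2}\big(a+(n-1)b\big)\big(a+b+(n-2)c\big)^{n-3}.
\]
\end{theorem}

\begin{proof}
Let $r=N-1=n-2$, so that $S=a+b+rc$. We compute the volume of the polytope $P$
of Lemma~\ref{lem:forget}. Replace $y$ by the lattice coordinates
\[
t=y_1,\qquad u=(y_2,\ldots,y_r,\ y_N+y_1).
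\]
Then $y\in\Delta_N(S)$ if and only if $u\in\Delta_r(S)$ and $0\leq t\leq u_r$.
Put $d_i=u_i-x_{i+1}-c$ for $1\leq i\leq r$. These numbers add up to $x_1+b$,
and for $1\leq j\leq r$,
\[
h_j=x_1+b-t-(d_1+\cdots+d_{j-1})=d_j+\cdots+d_r-t.
\]
The inequality $h_r\geq0$ implies $t\leq u_r$, since $d_r\leq u_r$. So the
fiber of $P$ over a point $(x,u)$ of $R=\Delta_N(a)\times\Delta_r(S)$ has
length $\ell(d)$.

Shifting $(x_2,\ldots,x_N)$ and $u$ cyclically at the same time preserves the
measure on $R$, fixes $x_1$, and shifts $d$ cyclically. The mean of $x_1$ on
$\Delta_N(a)$ is $a/N$ by symmetry. Lemma~\ref{lem:ballot} now gives
\[
\frac{\vol P}{(2r)!}=\int_R\ell(d)=\frac1r\int_R(x_1+b)
=\frac1r\Big(\frac aN+b\Big)\frac{a^r}{r!}\cdot\frac{S^{r-1}}{(r-1)!},
\]
that is, $\vol P=C_r\,a^r(a+Nb)S^{r-1}$.
\end{proof}

\section{Volumes for other graphs}\label{sec:graphs}

The argument of Section~\ref{sec:main} involves only the edges that touch the
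spine. In a general graph $G$, call a proper subset of consecutive vertices
$v_1<\cdots<v_N$ a \emph{spine} if the edges among them are exactly the $N-1$
edges $(v_i,v_{i+1})$, and each other vertex is joined to all the $v_i$ by
equally many edges.

\begin{theorem}\label{thm:contract}
Suppose that $G$ has a spine with $N$ vertices, all with the same net flow $b$.
Let $\overline G$ be obtained by contracting the spine to one vertex, keeping
parallel edges. Let $\overline{\va}$ assign net flow $Nb$ to that vertex and
agree with $\va$ elsewhere. Then
\[
\vol\F_G(\va)=\frac1N\vol\F_{\overline G}(\overline{\va}).
\]
\end{theorem}

\begin{proof}
The edges of $\overline G$ are the edges of $G$ outside the spine. For a flow
in $Q=\F_{\overline G}(\overline{\va})$, let $x_i$ and $y_i$ be the total
inflow and outflow at $v_i$ along these edges, and put
$h_j=\sum_{i\leq j}(x_i+b-y_i)$. Conservation at the contracted vertex says
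that $h_N=0$. As in Lemma~\ref{lem:forget}, an extension to $G$ must carry
$h_j$ on $(v_j,v_{j+1})$. This identifies $\F_G(\va)$, preserving volume, with
the subset $P$ of $Q$ on which all $h_j\geq0$.

For each vertex $w$ outside the spine, number the edges between $w$ and each
$v_i$. Let $\rho$ move the flow on each edge between $w$ and $v_{i+1}$ to the
equally numbered edge between $w$ and $v_i$, with indices modulo $N$. This
permutes parallel edges of $\overline G$, so it preserves $Q$, and it shifts
$x$ and $y$ cyclically. As in Lemma~\ref{lem:tiling}, $\rho^{-k}(P)$ is the
subset of $Q$ on which $h_k$ is minimal, and these subsets cover $Q$.

It remains to check that $h_l-h_k$ is not constant for $0\leq k<l<N$. Since $G$
is connected, some $w$ is joined to the spine. Transferring $\varepsilon$ from
an edge between $w$ and $v_N$ to an edge between $w$ and $v_l$ preserves the
conservation equations of $\overline G$ and changes $h_l-h_k$ by
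$\pm\varepsilon$.
\end{proof}

Let $L(N_1,\ldots,N_t)$ be the graph with $t+1$ layers in which layer $s$ is a
directed path on $N_s$ vertices, the last layer is a single sink
($N_{t+1}=1$), and every vertex of a layer has one edge to every vertex of the
next layer.

\begin{corollary}\label{cor:layers}
Let $\va$ assign net flow $b_s\geq0$ to each vertex of layer $s$, for
$1\leq s\leq t$. Put $D_s=N_sN_{s+1}-1$ and $S_s=N_1b_1+\cdots+N_sb_s$. Then
\[
\vol\F_{L(N_1,\ldots,N_t)}(\va)
=(D_1+\cdots+D_t)!\,\prod_{s=1}^t\frac{S_s^{D_s}}{N_s\cdot D_s!}.
\]
\end{corollary}

\begin{proof}
Each layer is a spine and remains one when other layers are contracted.
Contracting them all leaves a path with $D_s+1$ parallel edges from $s$ to
$s+1$, whose flow polytope is $\prod_s\Delta_{D_s+1}(S_s)$. Apply
Theorem~\ref{thm:contract} $t$ times.
\end{proof}

\begin{example}
We have $L(n)=\PS_{n+1}$ and $L(1,n-1)=\Car_{n+1}$, and $L(k,n-k)$ is the
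$k$-caracol graph. With $N=n-k$ and $\va=(1,\ldots,1)$,
Corollary~\ref{cor:layers} gives the $k$-caracol polytope the volume
\[
\frac1N\binom{(k+1)N-2}{N-1}\cdot k^{kN-2}\cdot n^{N-1},
\]
which is Yip's formula~\cite{Yip}.
\end{example}

\section{The Ehrhart-like polynomial}\label{sec:poly}

Write $K_G(\va)$ for the number of integer points of $\F_G(\va)$. The tiles of
Lemma~\ref{lem:tiling} overlap along their boundaries, so they do not
partition the integer points. Lowering the net flow at $v_1$ by one breaks the
ties, as in the original cycle lemma~\cite{DM}.

\begin{theorem}\label{thm:lattice}
For $N=n-1\geq1$ and integers $a\geq0$ and $c\geq1$,
\[
K_{\Car_{n+1}}(a,c-1,c,\ldots,c)=\frac1N\binom{a+N-1}{N-1}\binom{a+Nc+N-2}{N-1}.
\]
\end{theorem}

\begin{proof}
Here $S=a+Nc-1$, and the product of the two binomial coefficients counts the
integer points of $Q$. For such a point $p=(x,y)$, extend $x$ and $y$
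periodically and put $g_j=\sum_{i=1}^j(x_i+c-y_i)$. Then $g_{j+N}=g_j+1$, and
$h_j=g_j-1$ for $1\leq j\leq N$. For $0\leq k<N$ it follows that
$\rho^kp\in P$ if and only if $g_j>g_k$ for all $k<j\leq k+N$. By integrality,
this means that $g_j>g_k$ for $k<j<N$ and $g_j\geq g_k$ for $0\leq j\leq k$.
Exactly one $k$ qualifies, namely the last index at which
$\min\{g_0,\ldots,g_{N-1}\}$ is attained. So $P$ contains one $N$-th of the
integer points of $Q$, and Lemma~\ref{lem:forget} finishes the proof.
\end{proof}

For a positive integer $q$, adjoin to $G$ a vertex $0$ with $q$ edges to each
of $1,\ldots,n$, and let $E_G(q)$ be the volume of the flow polytope of the new
graph with net flow $(1,0,\ldots,0)$. By \cite[Theorem 8.1]{B+}, which rests on
a volume formula of Postnikov and Stanley,
\begin{equation}\label{eq:E}
E_G(q)=K_G(q+u_1,\ldots,q+u_n),\qquad\text{where }u_i=\operatorname{indeg}_G(i)-1.
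\end{equation}
This is the only result that we use without proof, and it is needed only for
the following corollary, which is \cite[Conjecture 8.8]{B+} and the main
theorem of Jang and Kim~\cite{JK}.

\begin{corollary}
For $n\geq2$ and $q\geq1$,
\[
E_{\Car_{n+1}}(q)=\frac1{qn+n-3}\binom{qn+2n-5}{n-1}\binom{q+n-3}{n-2}.
\]
\end{corollary}

\begin{proof}
For the caracol graph, the net flow in Equation~\eqref{eq:E} is
$(q-1,q,q+1,\ldots,q+1)$. Theorem~\ref{thm:lattice} with $a=q-1$ and $c=q+1$
gives $\frac1{n-1}\binom{q+n-3}{n-2}\binom{qn+2n-5}{n-2}$, and
$\frac1{n-1}\binom{qn+2n-5}{n-2}=\frac1{qn+n-3}\binom{qn+2n-5}{n-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} W.~Baldoni and M.~Vergne,
\emph{Kostant partitions functions and flow polytopes},
Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{vB} M.~von Bell,
\emph{A subdivision algebra for a product of two simplices via flow polytopes},
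arXiv:2205.09168.

\bibitem{B+} C.~Benedetti, R.~S.~Gonz\'alez D'Le\'on, C.~R.~H.~Hanusa,
P.~E.~Harris, A.~Khare, A.~H.~Morales, and M.~Yip,
\emph{A combinatorial model for computing volumes of flow polytopes},
Trans. Amer. Math. Soc. \textbf{372} (2019), 3369--3404; arXiv:1801.07684.

\bibitem{BS} H.~Bidkhori and S.~Sullivant,
\emph{Eulerian-Catalan numbers},
Electron. J. Combin. \textbf{18} (2011); arXiv:1101.1108.

\bibitem{CPS} C.~Ceballos, A.~Padrol, and C.~Sarmiento,
\emph{Dyck path triangulations and extendability},
J. Combin. Theory Ser. A \textbf{131} (2015), 187--208.

\bibitem{DM} A.~Dvoretzky and Th.~Motzkin,
\emph{A problem of arrangements},
Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem{JK} J.~Jang and J.~S.~Kim,
\emph{Volumes of flow polytopes related to caracol graphs},
Electron. J. Combin. \textbf{27} (2020), no.~4, Paper P4.21.

\bibitem{MM} K.~M\'esz\'aros and A.~H.~Morales,
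\emph{Volumes and Ehrhart polynomials of flow polytopes},
Math. Z. \textbf{293} (2019), 1369--1401.

\bibitem{PS} J.~Pitman and R.~P.~Stanley,
\emph{A polytope related to empirical distributions, plane trees, parking
functions, and the associahedron},
Discrete Comput. Geom. \textbf{27} (2002), 603--634.

\bibitem{Shyntas} N.~Shyntas,
\emph{A combinatorial proof of the Chan--Robbins--Yuen volume formula},
arXiv:2610.19119.

\bibitem{Spitzer} F.~Spitzer,
\emph{A combinatorial lemma and its application to probability theory},
Trans. Amer. Math. Soc. \textbf{82} (1956), 323--339.

\bibitem{Takacs} L.~Tak\'acs,
\emph{Combinatorial Methods in the Theory of Stochastic Processes},
Wiley, New York, 1967.

\bibitem{Yip} M.~Yip,
\emph{A Fuss-Catalan variation of the caracol flow polytope},
arXiv:1910.10060.

\bibitem{Z} D.~Zeilberger,
\emph{Proof of a conjecture of Chan, Robbins, and Yuen},
Electron. Trans. Numer. Anal. \textbf{9} (1999), 147--148.

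\end{thebibliography}

\end{document}
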